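\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{bbm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[An elementary approach to hyperbolic corners]{An elementary approach to hyperbolic corners and unit-area triangles in planar sets of large measure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A\subseteq[0,R]^2$ be a measurable set with no three points $(x,y)$, $(x+t,y)$, $(x,y+1/t)$, where $t>0$. Bulj and Kova\v{c} placed the largest possible measure of $A$ between constant multiples of $R\log R$ and $R^2(\log\log R/\log R)^{1/4}$. Their upper bound rests on a deep trilinear smoothing theorem. We give a short, self-contained proof of their result without any Fourier analysis. The required smoothing is obtained from three applications of the Cauchy--Schwarz inequality and one integration by parts.

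The simpler argument also improves the upper bound to $O(R^2e^{-c\sqrt{\log R}})$. The same bound follows at once for sets with no triangle of area $1$, which strengthens their second theorem as well.
\end{abstract}

\maketitle

\tableofcontents

%%%%%

\section{Introduction}

The conventions used below are collected in Subsection~\ref{subsec:notation}.

\subsection{Sets with no hyperbolic corners}
Following Bulj and Kova\v{c} \cite{BK26}, a \emph{hyperbolic corner} is a triple of points
\begin{equation}\label{eq:pattern}
(x,y),\ (x+t,y),\ (x,y+t^{-1}),\qquad x,y\in\R,\ t>0.
\end{equation}
Write $M(R)$ for the supremum of the measures of those measurable subsets of $[0,R]^2$ in which no such triple occurs.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that every $R\geq10$ satisfies
\begin{equation}\label{eq:main}
R\log R\lesssim M(R)\lesssim R^2e^{-c\sqrt{\log R}}.
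\end{equation}
\end{theorem}

In particular, we recover the main result of their paper \cite[Thm.~1]{BK26},
\begin{equation}\label{eq:BK}
R\log R\lesssim M(R)\lesssim R^2\Bigl(\frac{\log\log R}{\log R}\Bigr)^{1/4}.
\end{equation}
Our main purpose is to give a simple proof of \eqref{eq:BK}; the better upper bound is a by-product. Apart from calculus and basic measure theory, we quote only the Hardy--Littlewood maximal inequality on the line. Even that is not needed for \eqref{eq:BK}; see Remark~\ref{rem:nomax}.

The study of curved three-point patterns in the continuous setting goes back to Bourgain \cite{Bou88}, who treated $x$, $x+t$, $x+t^2$ in $\R$. Christ, Durcik, and Roos \cite{CDR21} handled the parabolic corners $(x,y)$, $(x+t,y)$, $(x,y+t^2)$ by means of a \emph{trilinear smoothing inequality}, which says that rapidly oscillating functions contribute little to the pattern count. Its proof involves microlocal decompositions, an inverse theorem, and a sublevel set estimate. Hsu and Lin \cite{HL24} gave another proof, valid for general curves. The proof of \eqref{eq:BK} imports the version of their theorem found in Lin's dissertation, and adapts it to the hyperbola through a Littlewood--Paley decomposition \cite[App.~A]{BK26}. We know of no other proof of \eqref{eq:BK}.

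Two of the points in \eqref{eq:pattern} differ by $(t,-1/t)$. After a reflection, Theorem~\ref{thm:main} therefore also applies to sets in which no two points differ by $(t,1/t)$. For those sets, the bound recorded in \cite{BK26} is $O(R^2/\log R)$, due to Bardestani and Mallahi-Karai \cite{BMK17}.

We keep the frame of the argument in \cite{BK26}: corners are counted at an eccentricity $\lambda$, the count is normalized by an area-preserving dilation, and the outcome is integrated against $\textup{d}\lambda/\lambda$. The estimates inside this frame are replaced, in two ways.

First, we prove directly the smoothing estimate that the problem needs, which concerns only bounded functions (Lemma~\ref{lm:smoothing}). Three applications of the Cauchy--Schwarz inequality leave an integral, in four variables, of a product of four values of one function. An explicit vector field moves one of the four evaluation points and fixes the others, and we integrate by parts along it. This step has algebraic precedents. Peluse \cite{Pel18} counted three-term polynomial progressions in finite fields by repeated use of Cauchy--Schwarz, and Han, Lacey, and Yang \cite{HLY21} proved a smoothing estimate for corners in that setting. The nondegeneracy of the map $(x_1,x_2,z_1,z_2)\mapsto(P(x_i,z_j))_{i,j}$, on which we rely, is the criterion in Tao's work on expanding polynomials \cite{Tao15}; see also \cite[Sec.~3]{RSZ16}. For the hyperbola its Jacobian factors explicitly, so no sublevel set theory is required.

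Second, we do not compare two smoothed counts in $\textup{L}^2$. We discard the points at which the set is thin along a row or a column, and observe that a smoothed count can then be small only because of gaps in the rows and columns of what remains. A point of a gap matters for only a short range of scales. This is the classical mechanism behind the Marcinkiewicz integral \cite[Ch.~I, Sec.~2]{Ste70} and behind size bounds for porous sets \cite{KR97}, and it accounts for the improvement in \eqref{eq:main}.

The upper bound is proved in Section~\ref{sec:upper} and Appendix~\ref{sec:smoothing}. The lower bound in Section~\ref{sec:lower} is not new: it is the example from \cite{BK26} with different constants and a shorter verification.

\subsection{Sets with no unit-area triangles}
Erd\H{o}s asked whether every planar set of sufficiently large measure has three points spanning a triangle of area $1$; see \cite[Prob.~352]{EP}. Write $M_\Delta(R)$ for the supremum of the measures of those measurable subsets of $[0,R]^2$ that have no such three points. A remark of Graham \cite{Gra80}, worked out in \cite[App.~B]{BK26}, leads to $M_\Delta(R)=o(R^2)$. Bulj and Kova\v{c} \cite[Thm.~2]{BK26} obtained
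\begin{equation}\label{eq:BK2}
M_\Delta(R)\lesssim R^2\Bigl(\frac{\log\log R}{\log R}\Bigr)^{1/2}
\end{equation}
by a separate argument, based on the Riesz energy and an induction on scales. Theorem~\ref{thm:main} is strong enough to make that argument unnecessary.

\begin{theorem}\label{thm:triangles}
With $c$ as in Theorem~\ref{thm:main}, every $R\geq10$ satisfies
\[ M_\Delta(R)\lesssim R^2e^{-c\sqrt{\log R}}. \]
\end{theorem}

The question of Erd\H{o}s, which asks for $M_\Delta(R)=O(1)$, is not settled here.

\subsection{Notation}\label{subsec:notation}
Both $a\lesssim b$ and $a=O(b)$ stand for $|a|\leq Cb$ with an absolute constant $C$, and $b\gtrsim a$ means $a\lesssim b$. Lebesgue measure, on the line or in the plane, is denoted by $|\cdot|$. For a bounded Borel function $f$ on $\R^2$ and $r>0$, the \emph{horizontal} and \emph{vertical averages} of $f$ are
\[ \cH_rf(x,y):=\frac1{2r}\int_{-r}^rf(x+s,y)\dd s,\qquad
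\cV_rf(x,y):=\frac1{2r}\int_{-r}^rf(x,y+s)\dd s. \]
The \emph{transpose} of $f$ is $f^\top(x,y):=f(y,x)$.

%%%%%

\section{Proof of the upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

Choose once and for all a smooth function $\zeta\geq0$, supported in $[1/2,2]$, with
\[ \zeta(1/u)=\zeta(u)\quad\text{and}\quad\int_0^\infty\zeta(u)\,\frac{\textup{d}u}{u}=1. \]
For $\lambda>0$ and bounded Borel functions $f_0,f_1,f_2$, the first of which has bounded support, define the \emph{counting form}
\[ \cN_\lambda(f_0,f_1,f_2):=\int_0^\infty\!\!\int_{\R^2}f_0(x,y)f_1(x+\lambda u,y)f_2\Bigl(x,y+\frac1{\lambda u}\Bigr)\zeta(u)\dd x\dd y\,\frac{\textup{d}u}{u}. \]
The substitution $u\mapsto1/u$ shows that rows and columns play symmetric roles:
\begin{equation}\label{eq:symmetry}
\cN_\lambda(f_0,f_1,f_2)=\cN_{1/\lambda}(f_0^\top,f_2^\top,f_1^\top).
\end{equation}

Throughout this section, $R\geq10$ and $A\subseteq[0,R]^2$ is a compact set of density $\delta:=|A|/R^2>0$. The parameters $\lambda$ and $\varepsilon$ satisfy
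\[ 1/R\leq\lambda\leq R,\qquad 0<\varepsilon\leq1. \]
The \emph{exact} and \emph{smoothed counts} of corners in $A$ are
\[ \cN^0_\lambda(A):=\cN_\lambda(\1_A,\1_A,\1_A),\qquad
\cN^\varepsilon_\lambda(A):=\cN_\lambda(\1_A,\cH_{\varepsilon\lambda}\1_A,\cV_{\varepsilon/\lambda}\1_A). \]

Let $B$ consist of the points of $A$ at which
\[ \cH_r\1_A\geq\frac{\delta}{24}\quad\text{and}\quad\cV_r\1_A\geq\frac{\delta}{24}\quad\text{for all }0<r\leq R. \]
The averages of $\1_A$ are upper semicontinuous by Fatou's lemma, so $B$ is compact. The distances to $B$ along rows and columns,
\[ d_1(x,y):=\inf\{|s|:(x+s,y)\in B\},\qquad d_2(x,y):=\inf\{|s|:(x,y+s)\in B\}, \]
are then lower semicontinuous functions with values in $[0,\infty]$.

Let $0<r\leq R$. If $d_1(p)\leq r/2$, then the horizontal segment of radius $r$ centered at $p$ contains one of radius $r/2$ centered at a point of $B$. Hence $\cH_r\1_A(p)\geq\delta/48$. The same holds for $d_2$ and $\cV_r$, so all $p,p'\in\R^2$ satisfy
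\[ 1\leq\Bigl(\frac{48}{\delta}\Bigr)^2\cH_{\varepsilon\lambda}\1_A(p)\,\cV_{\varepsilon/\lambda}\1_A(p')
+\1_{\{d_1>\varepsilon\lambda/2\}}(p)+\1_{\{d_2>\varepsilon/(2\lambda)\}}(p'). \]
Take $p=(x+\lambda u,y)$ and $p'=(x,y+1/(\lambda u))$, and integrate over $(x,y)\in B$ and against $\zeta(u)\dd u/u$. Since $B\subseteq A$, we get
\begin{equation}\label{eq:decomposition}
|B|\leq\Bigl(\frac{48}{\delta}\Bigr)^2\cN^\varepsilon_\lambda(A)+E_1(\lambda)+E_2(\lambda),
\end{equation}
where
\[ E_1(\lambda):=\cN_\lambda\bigl(\1_B,\1_{\{d_1>\varepsilon\lambda/2\}},1\bigr),\qquad
E_2(\lambda):=\cN_\lambda\bigl(\1_B,1,\1_{\{d_2>\varepsilon/(2\lambda)\}}\bigr). \]
Borrowing the terminology of \cite{BK26}, we call $|B|$ the structured part, $E_1+E_2$ the error part, and $\cN^0_\lambda(A)-\cN^\varepsilon_\lambda(A)$ the uniform part. The next three subsections show that the first is large, the second is small on average in $\lambda$, and the third is small for every $\lambda$.

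\subsection{The structured part}

\begin{lemma}\label{lm:structured}
We have $|B|\geq|A|/2$.
\end{lemma}

\begin{proof}
Fix $y\in[0,R]$ and put $A_y:=\{x:(x,y)\in A\}$. Let $D_y$ be the set of $x\in A_y$ such that $\cH_r\1_A(x,y)<\delta/24$ for some $0<r\leq R$. Any compact $K\subseteq D_y$ is covered by finitely many open intervals $I\subseteq(-R,2R)$ with $|A_y\cap I|<\delta|I|/24$. After redundant intervals are removed, no point lies in three of them. Thus
\[ |K|\leq\sum_I|A_y\cap I|\leq\frac{\delta}{24}\cdot2\cdot3R=\frac{\delta R}{4}. \]
It follows that $|D_y|\leq\delta R/4$. Integrating in $y$, we see that the horizontal condition in the definition of $B$ removes measure at most $|A|/4$ from $A$. The same is true of the vertical one.
\end{proof}

\subsection{The error part}

\begin{lemma}\label{lm:error}
We have
\[ \int_{1/R}^R\bigl(E_1(\lambda)+E_2(\lambda)\bigr)\frac{\textup{d}\lambda}{\lambda}\lesssim|A|\log\frac4\varepsilon\,\log\frac e\delta. \]
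\end{lemma}

\begin{proof}
By \eqref{eq:symmetry} it suffices to treat $E_1$. A translation in $x$ gives
\[ E_1(\lambda)=\int_{\{d_1>\varepsilon\lambda/2\}}\Bigl(\int_0^\infty\1_B(x-\lambda u,y)\zeta(u)\,\frac{\textup{d}u}{u}\Bigr)\dd x\dd y. \]
The inner integral is $O(m(x,y))$, where $m:=\sup_{r>0}\cH_r\1_A$. It vanishes unless $d_1(x,y)\leq2\lambda$ and $(x,y)$ lies in $Q:=[0,3R]\times[0,R]$. A given point $(x,y)$ therefore contributes only when
\[ \frac{\varepsilon\lambda}{2}<d_1(x,y)\leq2\lambda, \]
and these $\lambda$ form a set of measure at most $\log(4/\varepsilon)$ with respect to $\textup{d}\lambda/\lambda$. Consequently,
\begin{equation}\label{eq:gaps}
\int_{1/R}^RE_1(\lambda)\,\frac{\textup{d}\lambda}{\lambda}\lesssim\log\frac4\varepsilon\int_Qm.
\end{equation}
The Hardy--Littlewood inequality \cite[Ch.~I, Thm.~1]{Ste70} states that the maximal function of $g\in\textup{L}^1(\R)$ exceeds $\alpha>0$ on a set of measure $O(\|g\|_{\textup{L}^1}/\alpha)$. Applied in each row, it gives $|\{m>\alpha\}|\lesssim|A|/\alpha$. As $m\leq1$, we conclude that
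\[ \int_Qm\lesssim\int_0^1\min\Bigl\{R^2,\frac{|A|}{\alpha}\Bigr\}\dd\alpha=|A|\log\frac e\delta.\qedhere \]
\end{proof}

\subsection{The uniform part}
The following lemma is our substitute for the Sobolev-space inequality \cite[Lem.~5]{BK26}. It is proved from scratch in Appendix~\ref{sec:smoothing}.

\begin{lemma}[Smoothing for bounded functions]\label{lm:smoothing}
Let $0<\varepsilon\leq1$ and let $f_0,f_1,f_2\colon\R^2\to[-1,1]$ be Borel functions. Suppose that $f_0$ vanishes outside a translate of $[0,1]^2$ and that
\begin{equation}\label{eq:cancellation}
\Bigl|\int_If_1(x,y)\dd x\Bigr|\leq\varepsilon\quad\text{for every bounded interval $I$ and every $y\in\R$.}
\end{equation}
Then $|\cN_1(f_0,f_1,f_2)|\lesssim\varepsilon^{1/40}$.
\end{lemma}

Since we can afford to lose powers of $\delta$, it is enough to add up this estimate over unit squares.

\begin{lemma}\label{lm:uniform}
We have $|\cN^0_\lambda(A)-\cN^\varepsilon_\lambda(A)|\lesssim\varepsilon^{1/40}R^2$.
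\end{lemma}

\begin{proof}
Put $f(x,y):=\1_A(\lambda x,y/\lambda)$. The dilation preserves area, so
\[ \cN^0_\lambda(A)-\cN^\varepsilon_\lambda(A)=\cN_1(f,\,f-\cH_\varepsilon f,\,f)+\cN_1(f,\,\cH_\varepsilon f,\,f-\cV_\varepsilon f). \]
Because $0\leq f\leq1$, shifting an interval $I$ by $s$ changes $\int_If(x,y)\dd x$ by at most $|s|$. Averaging over $|s|\leq\varepsilon$ shows that $f-\cH_\varepsilon f$ satisfies \eqref{eq:cancellation}, and so does $(f-\cV_\varepsilon f)^\top$.

The function $f$ is supported in $[0,R/\lambda]\times[0,\lambda R]$. Both sides of this rectangle are at least $1$, so it is covered by at most $4R^2$ squares of the unit grid. Split the first argument of each form along these squares and apply Lemma~\ref{lm:smoothing} to every piece, using \eqref{eq:symmetry} for the second form.
\end{proof}

\subsection{Proof completion}

\begin{proof}[Proof of the upper bound in \eqref{eq:main}]
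By inner regularity of Lebesgue measure, it suffices to consider a compact set $A\subseteq[0,R]^2$ of density $\delta>0$ with no hyperbolic corners. Then $\cN^0_\lambda(A)=0$, so \eqref{eq:decomposition} and Lemmas~\ref{lm:structured} and~\ref{lm:uniform} give
\[ \frac{\delta R^2}{2}\leq C\delta^{-2}\varepsilon^{1/40}R^2+E_1(\lambda)+E_2(\lambda) \]
with an absolute constant $C\geq1$. Choose $\varepsilon:=(\delta^3/(4C))^{40}$. Then
\[ E_1(\lambda)+E_2(\lambda)\geq\frac{|A|}{4}\quad\text{for every }\lambda\in[1/R,R]. \]
Integrating against $\textup{d}\lambda/\lambda$ and using Lemma~\ref{lm:error}, we obtain
\[ \log R\lesssim\log\frac4\varepsilon\,\log\frac e\delta\lesssim\Bigl(\log\frac e\delta\Bigr)^2. \]
Hence $\delta\leq e^{1-c\sqrt{\log R}}$ for an absolute constant $c>0$.
\end{proof}

\begin{remark}\label{rem:nomax}
If one uses only the trivial bound $m\leq1$ in \eqref{eq:gaps}, the last step reads $\delta\log R\lesssim\log(e/\delta)$. This yields $M(R)\lesssim R^2\log\log R/\log R$, which already implies the upper bounds in \eqref{eq:BK} and \eqref{eq:BK2}.
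\end{remark}

%%%%%

\section{Proof of the lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
As in \cite[Sec.~3]{BK26}, we use strips parallel to the line $x+y=0$. Let $S\subseteq[R/2,R)$ be the union of the intervals
\[ I_j:=\Bigl[R-2j,\,R-2j+\frac1{2j}\Bigr),\qquad j=1,2,\ldots,\lfloor R/4\rfloor, \]
and let $A:=\{(x,y)\in[0,R]^2:x+y\in S\}$. Then
\[ |A|=\int_Ss\dd s\geq\frac R2\sum_{1\leq j\leq R/4}\frac1{2j}\gtrsim R\log R. \]
A hyperbolic corner in $A$ would produce numbers $s,\,s+t,\,s+1/t\in S$ with $t>0$. Replacing $t$ by $1/t$ if necessary, assume that $t\leq1$. The gaps between the intervals are longer than $1$, so $s$ and $s+t$ lie in the same $I_j$. Thus $t<1/(2j)$ and $s+1/t>(R-2j)+2j=R$, which contradicts $s+1/t\in S$.
\end{proof}

%%%%%

\section{Proof of Theorem~\ref{thm:triangles}}

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
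If $A\subseteq[0,R]^2$ spans no triangle of area $1$, then $2^{-1/2}A\subseteq[0,R]^2$ spans none of area $1/2$, and in particular it has no hyperbolic corners. Hence $M_\Delta(R)\leq2M(R)$, and Theorem~\ref{thm:main} applies.
\end{proof}

%%%%%

\appendix

\section{Proof of the smoothing lemma}\label{sec:smoothing}

\begin{proof}[Proof of Lemma~\ref{lm:smoothing}]
After a translation, $f_0$ vanishes outside $[0,1]^2$. We may assume that $f_1$ is smooth. Indeed, convolution with a nonnegative mollifier preserves both $|f_1|\leq1$ and \eqref{eq:cancellation}, and the form is continuous in $f_1$ with respect to local $\textup{L}^1$ convergence.

\smallskip
\emph{Step 1: Reduction to two rows.}
Put $\kappa(v):=\zeta(v)/v$, a smooth function supported in $[1/2,2]$. The substitution $b=y+1/u$ turns $\cN_1(f_0,f_1,f_2)$ into
\[ \int_0^1\!\!\int_0^3f_2(x,b)\Bigl(\int_0^1f_0(x,y)f_1\Bigl(x+\frac1{b-y},y\Bigr)\kappa(b-y)\dd y\Bigr)\dd b\dd x. \]
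The Cauchy--Schwarz inequality in $(x,b)$ removes $f_2$ and gives
\begin{equation}\label{eq:firstCS}
\cN_1(f_0,f_1,f_2)^2\leq3\int_0^1\!\!\int_0^1\Lambda(y,y')\dd y\dd y',
\end{equation}
where
\begin{align*}
\Lambda(y,y'):=\int_{\R^2}&f_0(x,y)f_0(x,y')\,f_1\Bigl(x+\frac1{b-y},y\Bigr)f_1\Bigl(x+\frac1{b-y'},y'\Bigr)\\
&\times\kappa(b-y)\kappa(b-y')\dd b\dd x.
\end{align*}
It is enough to show that
\begin{equation}\label{eq:goal}
|\Lambda(y,y')|\lesssim\varepsilon^{1/20}|y-y'|^{-1/4}
\end{equation}
for distinct $y,y'\in[0,1]$, since the right-hand side has integral $O(\varepsilon^{1/20})$ over $[0,1]^2$.

Fix such $y,y'$ and write $h:=y'-y$ and $g:=f_1(\cdot,y)$. Replace $b$ by the variable $z=x+1/(b-y')$. Then $x+1/(b-y)=P(x,z)$, where
\[ P(x,z):=x+\frac{z-x}{q(x,z)},\qquad q(x,z):=1+h(z-x). \]
Take a fixed smooth function $\chi$ that equals $1$ on $[0,1]$ and is supported in $[-1,2]$. We obtain
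\[ \Lambda(y,y')=\int_{\R^2}\alpha(x)\beta(z)\,g(P(x,z))\,w(x,z)\dd x\dd z, \]
where $\alpha:=f_0(\cdot,y)f_0(\cdot,y')$ and $\beta:=f_1(\cdot,y')$ are bounded by $1$, and
\[ w(x,z):=\frac{\chi(x)}{(z-x)^2}\,\kappa\Bigl(\frac1{z-x}\Bigr)\kappa\Bigl(\frac1{z-x}+h\Bigr). \]
The weight $w$ is smooth and supported in $[-1,4]^2$, and $w$ and $\nabla w$ are bounded uniformly in $h$. On its support both $z-x$ and $q/(z-x)$ lie in $[1/2,2]$, so
\begin{equation}\label{eq:qrange}
1/4\leq q\leq4.
\end{equation}

\smallskip
\emph{Step 2: Reduction to one function.}
Write $K:=g(P)w$. The Cauchy--Schwarz inequality in $z$ removes $\beta$:
\[ \Lambda(y,y')^2\lesssim\int_{\R^2}\alpha(x_1)\alpha(x_2)\Bigl(\int_\R K(x_1,z)K(x_2,z)\dd z\Bigr)\dd x_1\dd x_2. \]
A further application in $(x_1,x_2)$ removes $\alpha$:
\begin{equation}\label{eq:box}
\Lambda(y,y')^4\lesssim\Theta:=\int_{\R^4}g(P_{11})g(P_{12})g(P_{21})g(P_{22})\,W\dd x_1\dd x_2\dd z_1\dd z_2.
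\end{equation}
Here $P_{ij}:=P(x_i,z_j)$ and $W:=\prod_{i,j=1}^2w(x_i,z_j)$. Let us also set $q_{ij}:=q(x_i,z_j)$ and $\rho_{ij}:=q_{ij}^2-1$. The remaining computations take place in the open subset of $\R^4$ where all $q_{ij}$ are positive, which contains the support of $W$.

\smallskip
\emph{Step 3: A vector field that moves only $P_{11}$.}
Differentiation gives $\partial_xP=q^{-2}(q^2-1)$ and $\partial_zP=q^{-2}$, that is,
\[ \textup{d}P_{ij}=q_{ij}^{-2}\,(\rho_{ij}\dd x_i+\textup{d}z_j). \]
Hence the vector field
\[ X:=\rho_{22}\,\partial_{x_1}+\rho_{12}\,\partial_{x_2}-\rho_{12}\rho_{21}\,\partial_{z_1}-\rho_{12}\rho_{22}\,\partial_{z_2} \]
satisfies
\[ XP_{12}=XP_{21}=XP_{22}=0,\qquad J:=XP_{11}=q_{11}^{-2}(\rho_{11}\rho_{22}-\rho_{12}\rho_{21}). \]
To factor $J$, note that the definition of $q$ implies
\[ q_{11}+q_{22}=q_{12}+q_{21},\qquad q_{11}q_{22}-q_{12}q_{21}=h^2(x_1-x_2)(z_1-z_2). \]
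Together with the identity $(a^2-1)(b^2-1)=(ab+1)^2-(a+b)^2$, these give
\begin{align*}
\rho_{11}\rho_{22}-\rho_{12}\rho_{21}&=(q_{11}q_{22}+1)^2-(q_{12}q_{21}+1)^2\\
&=h^2(x_1-x_2)(z_1-z_2)\,(q_{11}q_{22}+q_{12}q_{21}+2).
\end{align*}
By \eqref{eq:qrange}, we have $|J|\geq h^2|x_1-x_2||z_1-z_2|/8$ on the support of $W$. Therefore
\begin{equation}\label{eq:Jintegrable}
\int_{\R^4}|W|\,|J|^{-1/2}\lesssim|h|^{-1}.
\end{equation}

\smallskip
\emph{Step 4: Integration by parts.}
Put $G(s):=\int_0^sg$ and $\Pi:=g(P_{12})g(P_{21})g(P_{22})$. Then $|G|\leq\varepsilon$ by \eqref{eq:cancellation}, while $|\Pi|\leq1$ and $X\Pi=0$. In particular,
\[ X\bigl(G(P_{11})\Pi\bigr)=J\,g(P_{11})\Pi. \]
For $0<\tau\leq1$, insert $1=(J^2+\tau^2)/(J^2+\tau^2)$ into \eqref{eq:box} and integrate the term containing $J^2$ by parts:
\[ \Theta=-\int_{\R^4}G(P_{11})\Pi\,\operatorname{div}\Bigl(\frac{JW}{J^2+\tau^2}\,X\Bigr)+\int_{\R^4}g(P_{11})\Pi\,\frac{\tau^2W}{J^2+\tau^2}. \]
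On the support of $W$, the functions $W$ and $J$, the coefficients of $X$, and all their first derivatives are $O(1)$. The function $s\mapsto s/(s^2+\tau^2)$ and its derivative are bounded by $\tau^{-2}$. So the first integral is $O(\varepsilon\tau^{-2})$. In the second one we use
\[ \frac{\tau^2}{J^2+\tau^2}\leq\min\Bigl\{1,\frac{\tau^2}{J^2}\Bigr\}\leq\frac{\tau^{1/2}}{|J|^{1/2}} \]
and \eqref{eq:Jintegrable}, which bound it by $O(\tau^{1/2}|h|^{-1})$. Since $|h|\leq1$, the choice $\tau=\varepsilon^{2/5}$ yields $\Theta\lesssim\varepsilon^{1/5}|h|^{-1}$. By \eqref{eq:box} this proves \eqref{eq:goal}, and \eqref{eq:firstCS} completes the proof.
\end{proof}

%%%%%

\section*{Declaration of AI usage}
The proofs and the text of this paper were produced by an AI model. They have not been refereed or formally verified.

%%%%%

\end{document}
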